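\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\pf}{\noindent{\tt Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\textbf{#1}}\end{center}\nopagebreak}
\newcommand{\subs}[1]{\medskip\begin{center}\textbf{#1}\end{center}\nopagebreak}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Self-affine tiles with non-fractal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An attractor is a compact set $G\subset\re^d$ of positive measure that is tiled by translates of $M^{-1}G$ for an expanding matrix $M$. Protasov and Zaitseva showed that polyhedral attractors are products of univariate ones. We remove the polyhedrality assumption and classify all attractors whose boundary has Hausdorff dimension $d-1$, for arbitrary real matrices and translations. They are iterated skew products of univariate polyhedral attractors, arranged in the order of nondecreasing dilation factors. The same sets are exactly the attractors of the maximal H\"older regularity in $L_2$. We also classify the attractors of finite perimeter and prove that every attractor with a piecewise smooth boundary is polyhedral.
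\end{abstract}

\sect{1. Introduction}

A compact set $K$ {\em tiles} a set $X\subset\re^d$ if $X$ is a union of translates of $K$ whose pairwise intersections have measure zero. A compact set $G$ of positive measure is an {\em attractor}, or a self-affine tile, if it tiles its own image $MG$ under an expanding linear map. The boundary of an attractor has dimension at least $d-1$, and in typical examples the dimension is larger. Which attractors are not fractal? The question matters for approximation theory, since the size of $\partial G$ controls the regularity of the Haar functions built from $G$.

So far the answer has been sought mainly among polyhedra. Zaitseva~\cite{Z} described the attractors that are convex, polygonal, or finite unions of segments. Yang and Zhang~\cite{YZ} proved that an attractor with a convex polyhedral corner is an affine image of a union of integer cubes. Protasov and Zaitseva~\cite{PZ} completed this line of research: every attractor that is a finite union of convex polyhedra is an affine image of a product of univariate attractors. The last two proofs start from a corner of $G$, which a general attractor need not have.

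In another direction, there are algorithms that compute or estimate the dimension of the boundary of a given integer attractor~\cite{DKV,V}. Protasov~\cite{P} introduced the surface regularity of attractors and considered the problem of describing those for which it is maximal. On the line, Frank, Maz\'a\v{c}, Mei, Staynova and Yang~\cite[Corollary 3.7]{F} recently proved that the boundary of a tile with a standard primitive digit set has positive dimension unless the tile is a segment. In higher dimensions polyhedra cannot be the whole answer, as Kenyon's tile with a shifted column of digits shows~\cite{K}.

We solve the problem in every dimension, with no assumptions on the matrix or the translations. Theorem~\ref{th1} lists all attractors with boundary of Hausdorff dimension $d-1$ and shows that they are precisely the attractors of maximal regularity. Theorem~\ref{th2} singles out those of finite perimeter. Both theorems of~\cite{PZ} follow, with ``polyhedral'' weakened to ``piecewise smooth''. From the works on polyhedral attractors we use only the univariate classification.

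The principle that a set which is nowhere close to a plane must have a large dimension is due to Bishop and Jones~\cite{BJ} and David~\cite{D}; see also~\cite{Vi}. Those results concern Euclidean balls, while the natural neighbourhoods in an attractor are ellipsoids of unbounded eccentricity. We therefore prove the version we need from scratch. Passing to limits of magnifications follows Furstenberg~\cite{Fu}, and counting different directions on different scales is familiar from the carpets of Bedford and McMullen. The Fourier approach to translational tilings is also classical, see~\cite{KL}.

\sect{2. The main results}

Let $M$ be a real $d\times d$ matrix with all eigenvalues of modulus greater than one. Let $G$ be an attractor, so that $MG$ is tiled by the sets $G+s$, $s\in D$. Then the set of {\em digits} $D\subset\re^d$ has $m=|\det M|$ elements and
$$G=\Bigl\{\sum_{k\ge1}M^{-k}s_k\ :\ s_k\in D\Bigr\}.$$
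The same attractor is generated by every {\em iteration} $(M^n,D_n)$, where $D_n=D+MD+\dots+M^{n-1}D$.

We call $(\lambda,\Delta)$ an {\em elementary pair} if $\lambda\ge2$ is an integer, $\Delta\subset\re$ has $\lambda$ elements, $\min\Delta=0$, and the set $A=\{\sum_k\lambda^{-k}b_k: b_k\in\Delta\}$ is a finite union of nondegenerate segments. Such sets are known~\cite[Theorem 8]{Z}, see also~\cite{L,O}: a finite union of segments is an attractor if and only if it is an affine image of
\begin{equation}\label{one}
[0,1]+\sum_{i=2}^{r}\{0,a_i,2a_i,\dots,(n_i-1)a_i\},
\end{equation}
where $r\ge1$, the numbers $a_i,n_i\ge2$ are integers, and $a_{i-1}n_{i-1}$ divides $a_i$ for $i\ge3$.

\begin{defi}
Let $(\lambda_i,\Delta_i)$, $i=1,\dots,d$, be elementary pairs with attractors $A_i$. A pair $(M,D)$ is a {\em tower} if $M$ is lower triangular with the diagonal $\lambda_1,\dots,\lambda_d$ and $D$ consists of the vectors
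\begin{equation}\label{tower}
s(b)=\bigl(b_1+c_1,\ b_2+c_2(b_1),\ \dots,\ b_d+c_d(b_1,\dots,b_{d-1})\bigr),\qquad b_i\in\Delta_i,
\end{equation}
where $c_i$ are arbitrary real functions. A tower is {\em monotone} if $\lambda_1\le\dots\le\lambda_d$. A monotone tower is {\em strict} if $M$ is diagonal and each $c_i$ depends only on those $b_l$ for which $\lambda_l<\lambda_i$.
\end{defi}

Every tower generates an attractor. Up to a null set it is given by the conditions $x_i\in A_i+g_i(x_1,\dots,x_{i-1})$ with explicit self-affine functions $g_i$ (Section~4.2).

We write $|X|$ for the Lebesgue measure, $\chi_X$ for the characteristic function, and $B_r$ for the open ball of radius $r$ about the origin. The {\em H\"older exponent} of $\chi_G$ in $L_2$ is the supremum of those $\alpha$ for which $\|\chi_G(\cdot+h)-\chi_G\|_2\le C|h|^\alpha$. It never exceeds $\frac12$.

\begin{theorem}\label{th1}
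For an attractor $G\subset\re^d$ generated by $(M,D)$ the following are equivalent:

\smallskip
(a) $\dim_H\partial G=d-1$;

(b) the H\"older exponent of $\chi_G$ in $L_2$ equals $\frac12$;

(c) there are $C,\gamma$ such that $|\partial G+B_r|\le Cr\log^\gamma(1/r)$ for all small $r$;

(d) in a suitable basis, some iteration of $(M,D)$ is a monotone tower.
\end{theorem}

Two more properties lie between (c) and one of (a), (b), and hence are equivalent to them: the box dimension of $\partial G$ is $d-1$, and the surface regularity $\sup\{s: |(G+B_r)\setminus G|\le Cr^s\}$ from~\cite{P} is one.

\begin{theorem}\label{th2}
For an attractor $G\subset\re^d$ generated by $(M,D)$ the following are equivalent:

\smallskip
(a) $G$ has finite perimeter, i.e., $\chi_G$ is of bounded variation;

(b) $\cH^{d-1}(\partial G)<\infty$;

(c) $|\partial G+B_r|\le Cr$ for all small $r$;

(d) in a suitable basis, some iteration of $(M,D)$ is a strict tower.
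\end{theorem}

We say that $\partial G$ is {\em piecewise smooth} if $\cH^{d-1}(\partial G)<\infty$ and $\partial G$ is a $C^1$ hypersurface near $\cH^{d-1}$-almost every one of its points. Every polyhedral set has this property.

\begin{cor}\label{c1}
An attractor has a piecewise smooth boundary if and only if it is an affine image of a product of $d$ sets of the form (\ref{one}). If all eigenvalues of $M$ have the same modulus, this is also equivalent to the finiteness of the perimeter.
\end{cor}

An attractor is {\em integer} if $M$ is an integer matrix and $D$ is a complete set of representatives of $\z^d/M\z^d$.

\begin{cor}\label{c2}
If an integer attractor satisfies the conditions of Theorem~\ref{th1}, then all the sets $A_i$ of its tower are segments. In particular, an integer attractor with a piecewise smooth boundary is a parallelepiped.
\end{cor}

\noindent\textbf{Examples.} Let $M={\rm diag}(\lambda_1,\lambda_2)$, $\Delta_i=\{0,\dots,\lambda_i-1\}$, $c_1=0$, and let $c_2(b_1)$ be $1$ for $b_1=1$ and $0$ otherwise. For $M={\rm diag}(2,3)$ the attractor has finite perimeter but is not polyhedral, since $g_2$ has a dense set of jumps. For $M={\rm diag}(3,3)$ we get a tile of Kenyon's type, whose boundary has dimension one and infinite length. For $M={\rm diag}(3,2)$ the boundary has dimension greater than one (see the proof of Proposition~\ref{p4}). Iterations cannot be omitted from the theorems: the matrix $\left(\begin{smallmatrix}0&-2\\1&0\end{smallmatrix}\right)$ generates a rectangle but has no real eigenvalues.

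\sect{3. The roadmap of the proofs}

The main task is to derive (d) in Theorem~\ref{th1} from (a) or (b). We argue by induction on the dimension. A section of an attractor is in general not an attractor, because its digit set changes from one scale to the next. The induction therefore runs over attractors with randomly chosen digit sets.

\medskip\noindent{\tt Step 1.} We prove that $G$ tiles a half-space (Proposition~\ref{p1}). Among all two-colourings of tilings of $\re^d$ by $G$ we take one that is invariant under translations from the largest possible subspace. Suppose no colouring splits the space into two half-spaces. Then the interface between the colours is crossed in every eigendirection of the quotient, at every place and on many scales. The comb lemma (Lemma~\ref{comb}) turns this into a measure of dimension greater than $d-1$ on the interface.

\medskip\noindent{\tt Step 2.} If a compact set tiles a half-space, then almost all of its sections parallel to the boundary are either null or of one and the same measure (Lemma~\ref{half}). This lemma does not use self-affinity.

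\medskip\noindent{\tt Step 3.} It follows that the digits split into equal layers over an elementary digit set (Proposition~\ref{p2}). The layers generate a random attractor of smaller dimension, and induction produces a tower (Proposition~\ref{p3}).

\medskip\noindent{\tt Step 4.} A coordinate cannot depend on the digits of coordinates that are dilated faster. Hence the tower can be rearranged into a monotone one (Proposition~\ref{p4}).

\medskip\noindent{\tt Step 5.} The converse is a direct estimate (Lemma~\ref{upper}).

\medskip
For Theorem~\ref{th2} it remains to examine coordinates with equal dilation factors. There, bounded variation forces the dependence to be linear, and a change of basis removes it.

\sect{4. Notation and preliminary facts}

We write $B=B_1$. The letters $C,c$ denote positive constants, and $\delta_\Sigma$ is the counting measure of a set $\Sigma$. We use the following standard facts, see~\cite{AFP,M}.

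\smallskip
-- If a set carries a nonzero measure with $\mu(x+B_r)\le Cr^s$ for all $x$ and all small $r$, then its Hausdorff dimension is at least $s$.

-- If $\dim_HX\le s$ and $s\ge1$, then almost all sections of $X$ by parallel hyperplanes have dimension at most $s-1$.

-- An integrable function $f$ on an open cube has bounded variation if and only if the $L_1$-norm of $f(\cdot+h)-f$, taken where it is defined, is $O(|h|)$ for $h$ along the axes. A compact set with $\cH^{d-1}(\partial K)<\infty$ has finite perimeter.

-- (De Giorgi.) If $E$ has finite perimeter in a cube, and neither $E$ nor its complement is null there, then for some point $x$ of the cube the sets $t(E-x)$ converge in $L_{1,\rm loc}$ to a half-space as $t\to\infty$.

\subs{4.1. Thin sets and limits of tilings}

\begin{defi}
A compact set $K\subset\re^d$ of positive measure is {\em thin} if at least one of the following holds:

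(T1) $\dim_H\partial K\le d-1$;

(T2) for every $\varepsilon>0$ we have $|K\sd(K+h)|\le C_\varepsilon|h|^{1-\varepsilon}$ for $|h|\le1$.
\end{defi}

These are conditions (a) and (b) of Theorem~\ref{th1}.

\begin{lemma}\label{sections}
Let $K\subset\re\times\re^{d-1}$, $d\ge2$, be thin. For almost every $t$, the section $K_t\subset\re^{d-1}$ is either null or thin.
\end{lemma}

\pf For (T1), note that $\partial K_t$ lies in the section of $\partial K$. For (T2), Fubini's theorem gives $\sum_k2^{k(1-2\varepsilon)}|K_t\sd(K_t+2^{-k}e)|<\infty$ for almost all $t$, all rational $\varepsilon>0$ and all basis vectors $e$ of $\re^{d-1}$. A general shift is handled by the binary expansions of its coordinates and the triangle inequality. \eop

We say that closed sets $X_k$ {\em converge} to $X$ if every point of $X$ is a limit of points $x_k\in X_k$ and all cluster points of such sequences belong to $X$. A {\em packing} is a family of translates with null pairwise intersections.

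\begin{lemma}\label{limits}
Let compact sets $K_k$ tend to $K$ in the Hausdorff metric, and let $|K_k|=|K|>0$. Suppose that the translates of $K_k$ by $\Lambda_k$ form a packing. Then, along a subsequence, $\Lambda_k$ converges to a set $\Lambda$, the translates of $K$ by $\Lambda$ form a packing, and $K_k+\Lambda_k$ converges to $K+\Lambda$, both as closed sets and in $L_{1,\rm loc}$.
\end{lemma}

\pf The sets $K_k$ lie in shrinking neighbourhoods of $K$ and have the same measure as $K$. Hence $\chi_{K_k}\to\chi_K$ in $L_1$. So there is $h_0>0$ such that $|K_k\cap(K_k+h)|>0$ for $|h|\le h_0$ and all large $k$. Thus the sets $\Lambda_k$ are $h_0$-separated, and a subsequence converges. A bounded region meets a bounded number of tiles, so all the assertions follow from the convergence of individual tiles. \eop

\subs{4.2. Towers}

Let $(M,D)$ be a tower. Denote by $M_i$ the leading $i\times i$ block of $M$ and by $G^i$ the projection of $G$ to the first $i$ coordinates. The set $G^i$ is generated by a tower with the matrix $M_i$. The coordinates of $x=\sum_kM^{-k}s(b^k)$ are
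$$x_i=\sum_k\lambda_i^{-k}b_i^k+g_i,$$
where $g_i$ depends only on the digits $b_l^k$ with $l<i$. Let the digits be independent and uniformly distributed. Given those with $l<i$, the coordinate $x_i$ is uniformly distributed on $A_i+g_i$. Moreover, only countably many points of $A_i$ have two expansions. By induction, $(x_1,\dots,x_i)$ is uniformly distributed on $G^i$ and almost surely determines its digits.

Thus $|G|=\prod_i|A_i|>0$, so $G$ is an attractor. We may regard $g_i$ as a bounded function defined almost everywhere on $G^{i-1}$, and the fibre of $G^i$ over almost every $x$ is $A_i+g_i(x)$.

The tiles $M_i^{-k}(G^i+s)$ of the $k$th iteration are called {\em cells of level $k$}. If $(w_k,\lambda_i^{-k})$ is the last row of $M_i^{-k}$, then on each cell of $G^{i-1}$
\begin{equation}\label{self}
g_i\bigl(M_{i-1}^{-k}(x+s)\bigr)=\lambda_i^{-k}g_i(x)+(w_k,x)+{\rm const}.
\end{equation}
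For $h\in\re^{i-1}$ let $\Theta_i(h)=\int|g_i(x+h)-g_i(x)|\,dx$, where the integral is over $G^{i-1}\cap(G^{i-1}-h)$. For bounded $t$ we have $|A_i\sd(A_i+t)|\ge c|t|$. Also, $\chi_{G^i}$ is proportional to the integral of $\chi_G$ over the last $d-i$ variables. Therefore
\begin{equation}\label{theta}
\Theta_i(h)\le C\,|G\sd(G+(h,0))|.
\end{equation}
Note that adding to $x_i$ a linear combination of $x_1,\dots,x_{i-1}$ transforms a tower into a tower.

\begin{lemma}\label{indep}
Let $0\le p<i$ and $V={\rm span}\{e_{p+1},\dots,e_{i-1}\}$. Suppose that the last row of $M_i$ vanishes on $V$. Then $\Theta_i(M_{i-1}^{-k}h)\ge\lambda_i^{-k}\Theta_i(h)$ for $h\in V$. If $\Theta_i=0$ on $V$, then $c_i$ depends only on $b_1,\dots,b_p$.
\end{lemma}

\pf The subspace $V$ is invariant under $M_i$, so $w_k$ vanishes on $V$. Summing (\ref{self}) over the cells gives the inequality.

If $\Theta_i=0$ on $V$, then $g_i$ is almost everywhere a function of $x_1,\dots,x_p$. Given the digits with $l\le p$, it equals a constant plus the series $\sum_k\lambda_i^{-k}c_i(b^k)$, whose terms are independent. Such a series is almost surely constant only if each term is. \eop

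\subs{4.3. Random attractors}

A {\em family} consists of an expanding matrix $M$ and sets $D_a\subset\re^d$ of $m=|\det M|$ elements each, indexed by a finite alphabet $\cA$. We equip $\Omega=\cA^{\mathbb N}$ with the uniform Bernoulli measure and the shift $\sigma$, and put
$$G_\omega=\Bigl\{\sum_{k\ge1}M^{-k}s_k\ :\ s_k\in D_{\omega_k}\Bigr\}.$$
This set depends continuously on $\omega$, and $MG_\omega=G_{\sigma\omega}+D_{\omega_1}$. Hence $|G_\omega|\le|G_{\sigma\omega}|$, and by ergodicity $|G_\omega|$ is almost everywhere constant. The family is {\em thin} if almost all $G_\omega$ are thin. An ordinary attractor corresponds to an alphabet of one letter. The $n$th {\em iteration} of a family has the matrix $M^n$ and the digit sets $D_w=M^{n-1}D_{w_1}+\dots+D_{w_n}$, $w\in\cA^n$. It generates the same sets $G_\omega$.

By the multiplicative Jordan decomposition, $M=QN=NQ$, where $N$ has real eigenvalues greater than one and $Q$ is conjugate to an orthogonal matrix. Almost every $\omega$ has the following property:

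\smallskip\noindent
(R) {\em for all neighbourhoods of $\omega$ and of the identity matrix, the set of $j$ for which $\sigma^j\omega$ and $Q^j$ lie in those neighbourhoods contains a subset of positive density.}

\smallskip\noindent
Indeed, consider the map $(\omega,U)\mapsto(\sigma\omega,QU)$ on the product of $\Omega$ and the compact group generated by $Q$. By Birkhoff's theorem, almost every point returns with a positive frequency to each set of a countable base that contains it. A return of $Q^jU$ to $U$ is a return of $Q^j$ to the identity.

For a thin family we fix a Borel set $\Omega_0$ of full measure on which (R) holds and the sets $G_\omega$ are thin and of equal measure. We may and do assume that $\Omega_0$ is invariant under deleting and adding initial letters. For $\omega\in\Omega_0$ the set $M^{-k}G_{\sigma^k\omega}$ tiles $G_\omega$. In particular, every neighbourhood of a point of $G_\omega$ meets $G_\omega$ in positive measure.

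\sect{5. Proof of Theorem~\ref{th1}}

\subs{5.1. Tiling a half-space}

\begin{prop}\label{p1}
For a thin family and every $\omega\in\Omega_0$, the set $G_\omega$ tiles a half-space.
\end{prop}

Throughout this subsection we fix $\omega\in\Omega_0$ and assume that $G_\omega$ tiles no half-space. Put $K_j=Q^{-j}G_{\sigma^j\omega}$. These sets are uniformly bounded and have equal measure, and $K_{j+1}$ tiles $NK_j$. We call $j$ an {\em $\varepsilon$-return} if the Hausdorff distance between $K_j$ and $K_0$ is less than $\varepsilon$. By (R), for each $\varepsilon$ the $\varepsilon$-returns contain a set of positive density.

A {\em colouring of level $j$} is a tiling $E$ of $\re^d$ by $K_j$ whose tiles are painted in two colours, both of which occur. Let $E^\pm$ be the unions of the tiles of each colour. Let $\Gamma=E^+\cap E^-$ be the {\em interface}, and put $U^\pm=E^\pm\setminus\Gamma$. The sets $U^\pm$ are open and dense in $E^\pm$. The interface is null and is covered by the boundaries of the tiles. Every segment from $U^+$ to $U^-$ meets it.

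A colouring is {\em pointed} if $0\in\Gamma$. If $E$ has level $0$ and $x\in\Gamma$, then the {\em zoom} $N^j(E-x)$, with subdivided tiles, is a pointed colouring of level $j$. Lemma~\ref{limits} yields the following.

\smallskip\noindent
(C) {\em Let $E_k$ be pointed colourings whose levels are $\varepsilon_k$-returns, $\varepsilon_k\to0$. Then a subsequence converges to a pointed colouring $E$ of level $0$. Every compact subset of $U^\pm$ lies in $U_k^\pm$ for all large $k$ in this subsequence.}

\smallskip\noindent
A {\em limit of zooms} is a limit as in (C) in which the levels tend to infinity.

Colourings of level $0$ exist. Indeed, translation is continuous in $L_1$, so averaging over $K_0$ gives points $x_j$ such that $N^j(K_0-x_j)\to\re^d$ in $L_{1,\rm loc}$. These sets are tiled by $K_j$. By Lemma~\ref{limits}, $K_0$ tiles $\re^d$, and it remains to paint one tile differently from the others.

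Let $L$ be a subspace of maximal dimension such that, for some colouring of level $0$, the sets $E^\pm$ are invariant under translations from $L$. Clearly $L\ne\re^d$. If an operator has positive eigenvalues, then the normalized iterates of every nonzero vector converge to an eigenvector, as the Jordan form shows. Applying this to an exterior power of $N$, we see that $N^jL$ converges to an $N$-invariant subspace. A limit of zooms is invariant under that subspace. So we may assume that $NL=L$.

From now on all colourings are $L$-invariant. We regard $E^\pm,U^\pm,\Gamma$ as subsets of $X=\re^d/L$ and keep the letter $N$ for the induced operator. Let $q=\dim X$, and let $\rho_1<\dots<\rho_\kappa$ be the eigenvalues of $N$ on $X$. Denote their generalized eigenspaces by $F_l$ and put $q_l=\dim F_l$. We choose a Euclidean norm in which the $F_l$ are orthogonal and $\|N^{-1}\|<1$. Fix a unit eigenvector $v\in F_1$ and, if $\kappa\ge2$, a unit eigenvector $u\in F_2$. A {\em $w$-crossing} is a pair of points, one in $U^+$ and one in $U^-$, whose difference is parallel to $w$.

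\begin{lemma}\label{cross}
Let $w$ be $v$ or $u$. In a colouring of level $0$, every neighbourhood of a point of $\Gamma$ contains a $w$-crossing. Moreover, there are $\varepsilon_0,\delta>0$ with the following property. If the level of a pointed colouring is an $\varepsilon_0$-return, then $B$ contains two balls of radius $\delta$, one in $U^+$ and one in $U^-$, whose centres form a $w$-crossing.
\end{lemma}

\pf Suppose a neighbourhood of $x\in\Gamma$ contains no $w$-crossing. By (C), a limit of zooms at $x$ has no $w$-crossings at all. In that limit, every line parallel to $w$ that meets $U^\pm$ lies in $E^\pm$. So $E^\pm$ are invariant along $w$, contrary to the maximality of $L$. The second assertion follows from the first one and (C). \eop

For $1\le l\le\kappa$ put
$$\Pi_l(n)=N^{-n}\bigl((B\cap F_1)+\dots+(B\cap F_l)\bigr)+F_{l+1}+\dots+F_\kappa,\qquad\theta_l=\rho_1^{-1}\prod_{i\le l}\rho_i^{q_i}.$$
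A measure that is spread evenly over the lines parallel to $v$ gives mass at most $C\theta_l^{-n}$ to each translate of $\Pi_l(n)$. These bounds correspond to dimension exactly $q-1$. The next lemma improves one of them by an arbitrarily large factor, at no cost to the others.

\begin{lemma}\label{comb} (Comb lemma).
There is a constant $C$ such that for every integer $T\ge1$ there are $\varepsilon>0$ and $n_0$ with the following property. Let the level of a pointed colouring be an $\varepsilon$-return, and let $n\ge n_0$. Then $\Gamma\cap B_2$ carries a finitely supported probability measure $\mu$ such that, for all $x\in X$ and all $l$,
\begin{equation}\label{gain}
\mu(x+\Pi_l(n))\le C\theta_l^{-n},\qquad\mu(x+\Pi_1(n))\le CT^{-1}\theta_1^{-n}.
\end{equation}
\end{lemma}

\noindent The proof is given in the Appendix.

\begin{lemma}\label{dim}
For every pointed colouring $E$ of level $0$ we have $\dim_H\Gamma>q-1$.
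\end{lemma}

\pf Let $T$ be large, and take $\varepsilon,n_0$ from Lemma~\ref{comb}. From a set of $\varepsilon$-returns of positive density take every $n_0$th element. We obtain $j_0<j_1<\cdots$ with $n_i=j_{i+1}-j_i\ge n_0$ and $i/j_i\to\tau>0$.

Define random points of $\Gamma$ by $x_0=0$ and $x_{i+1}=x_i+N^{-j_i}\xi_i$. Here, given the past, $\xi_i$ is distributed according to the measure of Lemma~\ref{comb} for the zoom $N^{j_i}(E-x_i)$ and $n=n_i$. The points converge to some $x_\infty\in\Gamma$, and $|N^{j_i}(x_\infty-x_i)|\le R:=2/(1-\|N^{-1}\|)$.

Fix $\eta\in(0,1)$ and a point $z$. For small $r$ put $k_l=(1-\eta)\log(1/r)/\log\rho_l$, so that $k_1>\dots>k_\kappa$. For $j\le k_l$ the norm of $N^j$ on $F_1+\dots+F_l$ is at most $1/r$. Hence, if $|x_\infty-z|<r$ and $j_{i+1}\le k_l$, then
$$\xi_i\in N^{j_i}(z-x_i)+(R+1)\Pi_l(n_i).$$
The set on the right is covered by a bounded number of translates of $\Pi_l(n_i)$.

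Let $I_l=(\tau+o(1))k_l$ be the number of indices $i$ with $j_{i+1}\le k_l$, and put $I_{\kappa+1}=0$, $\theta_0=1$. For each $i<I_1$ we apply (\ref{gain}) with the largest possible $l$. For $I_1-I_2$ indices this value is $l=1$, and there we use the second inequality. Multiplying the conditional probabilities, we get
$$\mathbb P\{|x_\infty-z|<r\}\le C_1^{I_1}\,T^{-(I_1-I_2)}\prod_{l=1}^\kappa(\theta_l/\theta_{l-1})^{-(1+o(1))k_l}$$
uniformly in $z$, where $C_1$ does not depend on $T$. Since $\theta_1=\rho_1^{q_1-1}$ and $\theta_l/\theta_{l-1}=\rho_l^{q_l}$ for $l\ge2$, the last product equals $r^{(1-\eta)(q-1)+o(1)}$.

Further, $(I_1-I_2)/I_1\to\beta$, where $\beta=1-\log\rho_1/\log\rho_2>0$ if $\kappa\ge2$, and $\beta=1$ if $\kappa=1$. This number does not depend on $T$. So we can choose $T$ at the outset to satisfy $C_1T^{-\beta}\le e^{-1}$. Then $\dim_H\Gamma\ge(1-\eta)(q-1+\tau/\log\rho_1)$, and it remains to let $\eta\to0$. \eop

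\noindent{\tt Proof of Proposition~\ref{p1}.} Take a pointed colouring of level $0$. If $K_0$ satisfies (T1), then the interface has dimension at most $d-1$ in $\re^d$, hence at most $q-1$ in $X$. This contradicts Lemma~\ref{dim}.

Let $K_0$ satisfy (T2). Since $E^+$ is a locally finite union of tiles, for every $R$ we have in $X$
\begin{equation}\label{hold}
\Phi(h):=|(E^+\sd(E^++h))\cap B_{R+1}|\le C_{\varepsilon,R}|h|^{1-\varepsilon}.
\end{equation}
For given $j$ and $R$, choose a maximal collection of points $x_1,\dots,x_S\in\Gamma\cap B$ such that the sets $x_i+N^{-j}B_R$ are disjoint. Then the sets $x_i+N^{-j}B_{2R}$ cover $\Gamma\cap B$.

Suppose $\kappa=1$. Take $R$ larger than the diameters of the images of all $K_j$ in $X$. Each set $x_i+N^{-j}B_R$ contains the images of two tiles $N^{-j}K_j+y$ of different colours, and these images have measure at least $c\rho_1^{-jq}$. Integrating $\Phi$ over $N^{-j}B_{2R}$ gives
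$$cS\rho_1^{-2jq}\le C\rho_1^{-jq}\|N^{-j}\|^{1-\varepsilon}.$$
Since $\|N^{-j}\|=\rho_1^{-j(1+o(1))}$, it follows that $\dim_H(\Gamma\cap B)\le q-1$. The same holds for every unit ball centred on $\Gamma$, and again we contradict Lemma~\ref{dim}.

Suppose $\kappa\ge2$. Take $R=1$ and a large $\varepsilon_0$-return $j$. By Lemma~\ref{cross}, the projection of $\Gamma\cap B$ along $v$ contains a ball. The projection of $N^{-j}B_2$ has measure $C\rho_1^j(\det N)^{-j}$. Hence $S\ge c\rho_1^{-j}(\det N)^j$. Now apply Lemma~\ref{cross} with $w=u$ to the zooms at the points $x_i$. Each set $x_i+N^{-j}B$ contributes at least $c(\det N)^{-j}$ to the integral $\int_{-3}^3\Phi(t\rho_2^{-j}u)\,dt$. So this integral is at least $c\rho_1^{-j}$. By (\ref{hold}) it is $O(\rho_2^{-j(1-\varepsilon)})$, which is impossible for small $\varepsilon$ and large $j$. \eop

\subs{5.2. From a half-space to a tower}

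\begin{lemma}\label{half} (Half-space lemma).
Let a compact set $K\subset\re\times\re^{d-1}$ of positive measure tile the half-space $\{t\ge0\}$, and let the minimum of $t$ on $K$ be zero. Then the measure of the section $K_t$ equals $c\chi_A(t)$ for almost all $t$. Here $c>0$, and $A$ is a finite union of segments with $\min A=0$. Moreover, $\chi_A*\delta_\Sigma=\chi_{[0,\infty)}$ for a locally finite set $\Sigma$ with $\min\Sigma=0$.
\end{lemma}

\noindent The proof is given in the Appendix. We shall use two facts about convolution on $[0,\infty)$. First, a nonzero measure of at most polynomial growth can be cancelled from an equality of convolutions of such measures, by the Laplace transform. In particular, $A$ and $\Sigma$ determine each other. Second, $\delta_\Sigma$ has the convolution inverse $\sum_{k\ge0}(-\delta_{\Sigma\setminus\{0\}})^{*k}$, which is an integer-valued signed measure with a locally finite support.

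\begin{prop}\label{p2}
A thin family has an iteration with the following property. In suitable coordinates $(t,y)\in\re\times\re^{d-1}$ its matrix acts as $(t,y)\mapsto(\lambda t,\ tw+M'y)$. There is an elementary pair $(\lambda,\Delta)$ such that every digit set is, up to a translation,
$$D_a=\bigcup_{b\in\Delta}\{b\}\times D'_{a,b}.$$
For $d\ge2$ the sets $D'_{a,b}$, $(a,b)\in\cA\times\Delta$, form a thin family with the matrix $M'$.
\end{prop}

\pf {\em The direction.} For $\omega\in\Omega_0$ let $\cN(\omega)$ be the set of directions $n$ such that $G_\omega$ tiles $\{x:(n,x)\ge0\}$. It is nonempty by Proposition~\ref{p1}. It is also finite. Indeed, the measure of a section is upper semicontinuous in $t$. So, by Lemma~\ref{half}, each $n\in\cN(\omega)$ is normal to a facet of the convex hull of $G_\omega$ of area at least $|G_\omega|/{\rm diam}\,G_\omega$. By Lemma~\ref{limits}, the map $\cN$ has a closed graph over $\Omega_0$, so it is Borel.

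Applying $M$ to a tiling gives $\cN(\omega)\subset M^T\cN(\sigma\omega)$. Since $\sigma$ preserves the measure, the cardinalities of these sets agree almost everywhere. Thus $\cN(\omega)=(M^T)^k\cN(\sigma^k\omega)$ for all $k$ almost surely. By Kolmogorov's zero--one law, $\cN(\omega)$ is almost surely one and the same finite set, and $M^T$ permutes its elements.

After an iteration we may assume that $M^Tn=\lambda n$ with $\lambda>1$, and that $n\in\cN(\omega)$ for all $\omega\in\Omega_0$. Put $t=(n,x)$. Translate each $D_a$ so that the minimum of $t$ on it is zero; this only translates the sets $G_\omega$.

{\em The base.} Let $A_\omega,\Sigma_\omega$ be given by Lemma~\ref{half} for $G_\omega$, $\omega\in\Omega_0$. The set $A_\omega$ is the projection of $G_\omega$ to the $t$-axis. Let $\mu_a$ be the projection of $\delta_{D_a}$, normalized so that $\mu_a(\{0\})=1$. Projecting the tiling $MG_{a\omega}=G_\omega+D_a$, we find that $\chi_{\lambda A_{a\omega}}$ is proportional to $\chi_{A_\omega}*\mu_a$. Comparison near $t=0$ shows that they are equal. We convolve with $\delta_{\lambda\Sigma_{a\omega}}$ and cancel $\chi_{A_\omega}$:
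$$\delta_{\Sigma_\omega}=\mu_a*\delta_{\lambda\Sigma_{a\omega}}.$$
Consequently, $\mu_a$ is integer-valued and $\mu_a\le\delta_{\Sigma_\omega}$. Thus $\mu_a=\delta_{\Delta_a}$ for a finite set $\Delta_a$. In other words, all nonempty layers $\{t={\rm const}\}$ of $D_a$ have the same size. We also obtain the direct sum
\begin{equation}\label{sigma}
\Sigma_\omega=\Delta_a\oplus\lambda\Sigma_{a\omega}.
\end{equation}

Let $\ell(\omega)$ be the least positive element of $\Sigma_\omega$, so that $A_\omega\supset[0,\ell(\omega)]$. Let $\beta>0$ be a lower bound for the positive elements of all $\Delta_a$. By (\ref{sigma}), $\ell(\sigma\omega)\ge\min\{\beta,\lambda\ell(\omega)\}$. Hence $A_{\sigma^k\omega}\supset[0,\beta]$ for all large $k$. By (R) and continuity, $A_\omega\supset[0,\beta]$. Since $A_\omega$ and $A_\omega+\ell(\omega)$ do not overlap, $\ell(\omega)\ge\beta$ for every $\omega\in\Omega_0$.

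Iterating (\ref{sigma}) with a fixed letter $a$, we see that on $[0,\lambda^k\beta)$ the set $\Sigma_\omega$ coincides with $\Delta_a+\lambda\Delta_a+\dots+\lambda^{k-1}\Delta_a$. So $\Sigma_\omega$ does not depend on $\omega$, and neither does $A_\omega=A$. By (\ref{sigma}), $\Delta_a=\Delta$ does not depend on $a$. The translates $A+b$, $b\in\Delta$, tile $\lambda A$. Therefore $(\lambda,\Delta)$ is an elementary pair, and each layer $D'_{a,b}$ has $m/\lambda=|\det M'|$ elements.

{\em The fibres.} Suppose that $t=\sum_k\lambda^{-k}b_k$ has a unique expansion. Then the section of $G_\omega$ at $t$ is a translate of the set $G'_{\omega'}$ of the new family, where $\omega'_k=(\omega_k,b_k)$. If $\omega$ is random and $t$ is uniformly distributed on $A$, then $\omega'$ has the uniform Bernoulli distribution. These sections have positive measure, and they are almost surely thin by Lemma~\ref{sections}. Here Fubini's theorem applies because thinness is a Borel property of a compact set. \eop

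\begin{prop}\label{p3}
For a thin family there are $n$, a basis, and elementary pairs $(\lambda_i,\Delta_i)$ such that every pair $(M^n,D_w)$, $w\in\cA^n$, is a tower over those elementary pairs.
\end{prop}

\pf We use induction on $d$. For $d=1$ this is Proposition~\ref{p2}. For $d\ge2$ pass to the iteration from Proposition~\ref{p2}, and let $n$ be given by the inductive assumption for the family $\{D'_{a,b}\}$.

The numbers $\sum_{k\le n}\lambda^{n-k}b_k$, $b_k\in\Delta$, are distinct and form an elementary digit set for $\lambda^n$. Up to a common shift, they are the first coordinates of the elements of $D_w$. The layer of $D_w$ over such a number is a translate of $D'_{w'}$, where $w'_k=(w_k,b_k)$. Each $D'_{w'}$ has the form (\ref{tower}), with the same elementary pairs. Hence so does $D_w$. \eop

\subs{5.3. The order of the dilation factors}

\begin{prop}\label{p4}
A tower that generates a thin attractor becomes monotone in a suitable basis.
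\end{prop}

\pf Suppose that $\lambda_1\le\dots\le\lambda_{i-1}$ and $\lambda:=\lambda_i<\lambda_{i-1}$. Let $p\ge0$ be the number of indices $l<i$ with $\lambda_l\le\lambda$. Write $y=(x_{p+1},\dots,x_{i-1})$. Let $V$ be the corresponding coordinate subspace and $M_y$ the corresponding diagonal block of $M$. Since $\lambda$ is not an eigenvalue of $M_y$, we can add to $x_i$ a linear function of $y$ so that the last row of $M_i$ vanishes on $V$.

We shall show that $c_i$ then depends only on $b_1,\dots,b_p$. Once this is done, we can place $x_i$ immediately after $x_p$. The result is a tower whose first $i$ diagonal entries are in order, and repeating the procedure proves the proposition. Fix $\lambda'$ with $\lambda<\lambda'<\lambda_{p+1}$.

Let $G$ satisfy (T2). By Lemma~\ref{indep} and (\ref{theta}), we have $\Theta_i(h)\le C\lambda^k(\lambda')^{-k(1-\varepsilon)}$ for each $h\in V$ and all large $k$. So $\Theta_i=0$ on $V$, and Lemma~\ref{indep} gives the claim.

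Let $G$ satisfy (T1). Assume that $c_i(\beta,\cdot)$ is not constant for some $\beta\in\Delta_1\times\dots\times\Delta_p$. Consider the random point $\xi=\sum_kM^{-k}s(b^k)$ in which all $b_i^k$ are zero and the other digits are independent and uniform. Almost surely $\xi_i$ is the lowest point of the fibre of $G^i$ over $(\xi_1,\dots,\xi_{i-1})$. Hence $\xi\in\partial G$ almost surely. Denote by $\mathbf a$ the sequence of the digits with $l\le p$. Given $\mathbf a$, the components $\xi_y$ and $\xi_i$ are, up to additive constants,
$$\sum_kM_y^{-k}s_y(b^k)\qquad\mbox{and}\qquad\sum_k\lambda^{-k}c_i(b^k).$$

Let $\delta$ be the least gap between distinct values of $c_i(\beta,\cdot)$. Choose an integer $\nu$ so large that $2\max|c_i|\sum_{k\ge1}\lambda^{-k\nu}<\delta/2$. For small $r$ put $k_1=\lceil\log(1/r)/\log\lambda'\rceil$, and let $k_2$ be the largest integer with $\delta\lambda^{-k_2}>4r$. Let $J$ be the set of multiples $k$ of $\nu$ in $(k_1,k_2]$ for which $(b_1^k,\dots,b_p^k)=\beta$. By the law of large numbers, there is a set $\mathcal E$ of sequences $\mathbf a$, of positive probability, on which $\#J\ge c\log(1/r)$ for all $r<r_0$.

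We estimate the probability that $\mathbf a\in\mathcal E$ and $|\xi-z|<r$, conditioning successively.

\smallskip
1) The first $p$ coordinates give a factor $Cr^p$.

2) Given $\mathbf a$, the first $k_1$ digits determine $\xi_y$ up to $O(r)$. They must be such that $\xi_y$ is within $O(r)$ of $z_y$. This gives a factor $Cr^{i-1-p}$.

3) Fix, in addition, the digits with $p<l<i$ at all positions outside $J$. Two different sequences of values $(c_i(b^k))_{k\in J}$ produce values of $\xi_i$ at a distance at least $\delta\lambda^{-k_2}/2>2r$. So at most one sequence is compatible with $|\xi_i-z_i|<r$. Its probability is at most $(1-1/m)^{\#J}\le r^\theta$, where $\theta>0$ is fixed.

4) Each of the last $d-i$ coordinates gives a factor $Cr$.

\smallskip\noindent
The product is $Cr^{d-1+\theta}$. Thus $\dim_H\partial G\ge d-1+\theta$, a contradiction. \eop

\begin{lemma}\label{upper}
For a monotone tower, $|\partial G+B_r|\le Cr\log^\gamma(1/r)$ for some $\gamma$ and all small $r$. For a strict tower one can take $\gamma=0$.
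\end{lemma}

\noindent The proof is given in the Appendix.

\medskip\noindent{\tt Proof of Theorem~\ref{th1}.} Each of (a) and (b) means that $G$ is thin. Then (d) follows from Proposition~\ref{p3} for a one-letter alphabet and Proposition~\ref{p4}. Lemma~\ref{upper} shows that (d) implies (c).

Assume (c). Then the upper box dimension of $\partial G$ is at most $d-1$. The projection of $\partial G$ to a hyperplane contains that of $G$, so (a) holds. Finally, $G\sd(G+h)\subset\partial G+B_{2|h|}$, which gives (b). \eop

\sect{6. Proofs of Theorem~\ref{th2} and of the corollaries}

\noindent{\tt Proof of Theorem~\ref{th2}.} By Lemma~\ref{upper}, (d) implies (c). The implications from (c) to (b) and from (b) to (a) are standard. Assume (a). Then $|G\sd(G+h)|\le C|h|$, and by Theorem~\ref{th1} we may suppose that $(M,D)$ is a monotone tower.

Let the tower of $G^{i-1}$ be already strict. We make the tower of $G^i$ strict by changing only the coordinate $x_i$. Put $\lambda=\lambda_i$ and $g=g_i$. Let $p$ be the number of indices with $\lambda_l<\lambda$, and let $V={\rm span}\{e_{p+1},\dots,e_{i-1}\}$. Then $M_{i-1}=\lambda I$ on $V$. After adding to $x_i$ a linear combination of $x_1,\dots,x_p$, the last row of $M_i$ becomes $(a,\lambda)$ with $a\in V$. In (\ref{self}) we then have $w_k=-k\lambda^{-k-1}a$.

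Let $O$ be the interior of $G^{i-1}$. It has full measure in $G^{i-1}$ by Lemma~\ref{upper}. Fix $h\in V$. By (\ref{theta}), the derivative $\zeta=\partial_hg$ is a finite signed measure on $O$. Let $m'=\det M_{i-1}$. By (\ref{self}), the restriction of $\zeta$ to the interior of any cell of level $k$ is $(m')^{-k}$ times the image of
$$\zeta-k\lambda^{-1}(a,h)\,dx$$
under the affine map of $G^{i-1}$ onto that cell. There are $(m')^k$ cells with disjoint interiors. So the total variations satisfy $\|\zeta-k\lambda^{-1}(a,h)\,dx\|\le\|\zeta\|$ for all $k$. This forces $(a,h)=0$. Thus $a=0$, and $M_i$ is diagonal.

Now the interior of each cell of level $k$ carries the mass $(m')^{-k}\zeta(O)$ and the variation $(m')^{-k}\|\zeta\|$. In particular, no variation is left outside these interiors. The diameters of the cells tend to zero, so testing with continuous functions shows that $\zeta$ is a constant multiple of the Lebesgue measure.

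Thus the gradient of $g$ along $V$ is a constant vector $\alpha\in V$. Replace $x_i$ by $x_i-(\alpha,x)$. The matrix $M_i$ does not change, and now $g$ is constant along $V$ on each ball in $O$. Such a ball contains a cell, so $\Theta_i=0$ on $V$ by (\ref{self}). By Lemma~\ref{indep}, $c_i$ depends only on $b_1,\dots,b_p$. This completes the inductive step. \eop

\noindent{\tt Proof of Corollary~\ref{c1}.} A product of sets (\ref{one}) is polyhedral, so its boundary is piecewise smooth. Conversely, under either assumption, Theorem~\ref{th2} lets us suppose that $(M,D)$ is a strict tower. It suffices to show that all $c_i$ are constant, since then $G$ is a translate of $A_1\times\dots\times A_d$. If all $\lambda_i$ are equal, this holds by the definition of a strict tower.

Let $\partial G$ be piecewise smooth, and fix $i\ge2$. Take the random point $\xi\in\partial G$ with all $b_i^k=0$, as in the proof of Proposition~\ref{p4}. Since $M$ is diagonal, the projection of $\xi$ along $e_i$ is uniformly distributed on the attractor $\widetilde G\subset\re^{d-1}$ of a strict tower. The non-smooth points of $\partial G$ project along $e_i$ to a null set. By the area formula, so do the smooth points at which $e_i$ is tangent. Hence, near almost every value of $\xi$, the boundary is the graph of a $C^1$ function $x_i=f$ of the other coordinates.

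Fixing a long initial segment of the digits of such a value, we get $g_i=f$ almost everywhere on a cell of $\widetilde G$. This cell contains a ball. So $g_i$ agrees almost everywhere with a $C^1$ function with bounded gradient on a ball in $G^{i-1}$. That ball contains a cell, and by (\ref{self}) the same is true on the whole interior of $G^{i-1}$.

If $\lambda_l=\lambda_i$, then $g_i$ does not depend on $x_l$. If $\lambda_l<\lambda_i$, then (\ref{self}) gives $\|\partial_lg_i\|_\infty=(\lambda_l/\lambda_i)\|\partial_lg_i\|_\infty$. So the gradient vanishes. Hence $g_i$ is constant on a ball, and by (\ref{self}) it is constant almost everywhere on $G^{i-1}$. By Lemma~\ref{indep} with $p=0$, the function $c_i$ is constant. \eop

\noindent{\tt Proof of Corollary~\ref{c2}.} In the basis of the tower, $\z^d$ becomes a lattice $\mathcal L$. For each $k$ the set $D_k$ is a complete set of representatives of $\mathcal L/M^k\mathcal L$. Put $A=A_d$, $\lambda=\lambda_d$, and let $\Delta^{(k)}$ be the $k$th iteration of $\Delta_d$. Since $Me_d=\lambda e_d$, every vector $be_d$ with $b\in\Delta^{(k)}$ is a difference of two elements of $D_k$.

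Suppose $A$ is not a segment. By (\ref{one}), it consists of disjoint segments of one length $\ell$, whose left ends are multiples of $\ell$. Let $a>0$ be one of these ends. For large $k$ the gaps of $\lambda^kA$ are longer than the diameter of $A$. So each tile $A+b$, $b\in\Delta^{(k)}$, lies in one component of $\lambda^kA$, and hence $\lambda^ka\in\Delta^{(k)}$. The tile that fills the beginning of the first gap of $A$ gives $\ell\in\Delta^{(k)}$. Thus $\ell e_d\in\mathcal L$, and so $ae_d\in\mathcal L$. But two elements of $D_k$ differ by $M^k(ae_d)$, a contradiction.

The line $\re e_d$ contains a nonzero lattice vector, so $\mathcal L$ projects along it onto a lattice. The projected digits meet every residue class modulo $M_{d-1}$, and there are $\det M_{d-1}$ of them. Hence $G^{d-1}$ is an integer attractor, and we conclude by induction. The last assertion follows from the proof of Corollary~\ref{c1}. \eop

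\sect{Appendix}

\noindent{\tt Proof of Lemma~\ref{comb}.} It suffices to find a Borel measure satisfying (\ref{gain}). Indeed, we can then split $\Gamma\cap B_2$ into finitely many very small pieces and move the mass of each piece to one of its points. Since $2\Pi_l(n)$ is covered by a bounded number of translates of $\Pi_l(n)$, this changes $C$ by a bounded factor.

By (C), it is enough to prove the following, with $C$ independent of $T$ and of the sequence. Suppose that pointed colourings $E_k$ converge as in (C) to a colouring $E$ of level $0$, and that $n_k\to\infty$. Then the required measure exists for $E_k$ and $n=n_k$ when $k$ is large.

A {\em tube} in the direction $w$ is a cylinder with a compact base and generators parallel to $w$, such that the ends of every generator form a $w$-crossing. Its {\em shadow} is its projection along $w$. By (C), a tube for $E$ is a tube for all $E_k$ with large $k$. Every generator meets the interface. So a finite collection of tubes defines a probability measure on the interface: take the sum of the Lebesgue measures on the shadows, normalize it, and lift it to the first point of the interface on each generator. If $q=1$, the Lebesgue measure on a point is one. We consider three cases.

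\smallskip
1) {\em $N=\rho I$ on $X$.} Take an open cube in $B$ centred at the origin. The set $E^+$ has infinite perimeter in it. Otherwise, by De Giorgi's theorem, some limit of zooms would consist of two half-spaces, and $K_0$ would tile a half-space.

Hence there are an edge direction $w$ of the cube and $h>0$ with the following property: the open set of those $x$ for which $x,\,x+hw$ is a crossing inside the cube has measure greater than $Th$. Let $t$ be the coordinate along $w$. By Fubini's theorem, for some $t_0$ the sections of this set at $t=t_0+ih$, $i\in\z$, have total measure greater than $T$. Passing to compact subsets of these sections, we obtain tubes in the consecutive slabs $t_0+ih\le t\le t_0+(i+1)h$, with total shadow measure greater than $T$.

For large $n$, a ball of radius $\rho^{-n}$ meets at most two slabs. So its mass is at most $CT^{-1}\rho^{-n(q-1)}$, which is (\ref{gain}).

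\smallskip
2) {\em $\kappa=1$, and $N$ is not scalar.} Write $\rho=\rho_1$. There are an eigenvector $v'$ and a vector $w$ with $Nw=\rho(w+v')$. The proof of Lemma~\ref{cross} applies to any eigenvector, so $E$ has a $v'$-crossing in $B$. Put $v_n=v'-w/n$. Then $v_n\to v'$ and $N^nv_n=-\rho^nw/n$.

For large $k$ and $n=n_k$, the colouring $E_k$ has a tube in $B$ in the direction $v_n$, with shadow measure bounded below by a positive number independent of $k$. The projection of $N^{-n}B$ along $v_n$ has measure
$$C\rho^{-nq}\,|N^nv_n|/|v_n|=O(n^{-1}\rho^{-n(q-1)}).$$
This gives (\ref{gain}) for large $k$.

\smallskip
3) {\em $\kappa\ge2$.} Consider affine coordinates $(t,y,z)\in\re\times\re\times\re^{q-2}$ whose first two axes are parallel to $v$ and $u$. A {\em comb} is a collection of $T$ tubes in the direction $v$ which, in some such coordinates, have the form
$$J_\alpha\times Y_\alpha\times Z,\qquad\alpha=1,\dots,T.$$
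Here $Z$ is a cube, the segments $J_\alpha$ are disjoint, and the segments $Y_\alpha$ are disjoint and of equal positive length. The shadow of a comb is the union of the shadows of its tubes. The maps $N^{\pm1}$ preserve this form.

{\em Every pointed colouring of level $0$ has a comb in $B$.} By Lemma~\ref{cross} there is a $u$-crossing in $B$. So there are an interval $J$ and a cube $Z_0$ such that, for each $(t,z)\in J\times Z_0$, some point $(t,y,z)$ lies in $\Gamma\cap B$. Choose disjoint open intervals $J'_1,\dots,J'_T\subset J$. For $\alpha=1,\dots,T$ in turn, take a point of $\Gamma\cap B$ with $t\in J'_\alpha$ and $z$ in the interior of $Z_{\alpha-1}$. Near this point there is a $v$-crossing. We thicken it to a tube $J_\alpha\times Y_\alpha\times Z_\alpha\subset B$ with $J_\alpha\subset J'_\alpha$ and $Z_\alpha\subset Z_{\alpha-1}$. Finally, put $Z=Z_T$ and shrink the segments $Y_\alpha$ so that they become disjoint and equal in length.

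By (C), there are $\varepsilon_T,\delta_T>0$ such that every pointed colouring whose level is an $\varepsilon_T$-return has a comb in $B$ with shadow measure at least $\delta_T$.

{\em Combs can be chosen to have disjoint shadows of total measure independent of $T$.} Let $\pi$ be the projection along $v$. By Lemma~\ref{cross}, for the colouring $E$ the set $\pi(\Gamma\cap B)$ contains an open ball $O$ of radius $\delta$, which depends neither on $E$ nor on $T$.

Let $O'\subset O$ be open and nonempty, and let $j$ be a large $\varepsilon_T$-return. The set $S=\pi(N^{-j}B)$ is convex, symmetric and of small diameter. Take a maximal family of disjoint translates $S+y_i$ contained in $O'$. The sets $2S+y_i$ cover all points of $O'$ that are not close to its boundary. So the translates occupy at least $2^{-q}|O'|$. Choose $x_i\in\Gamma\cap B$ with $\pi x_i=y_i$. The zoom at $x_i$ provides a comb in $x_i+N^{-j}B\subset B_2$, and its shadow fills at least the fraction $c\delta_T$ of $S+y_i$.

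We remove these compact shadows from $O'$ and repeat, starting with $O'=O$. Each round removes a fixed fraction of what remains. After finitely many rounds we have finitely many combs in $B_2$ with disjoint shadows of total measure at least $|O|/2$.

{\em The estimates.} Let $\mu$ be the measure that these tubes define for $E_k$, and let $W=x+\Pi_l(n)$. Then
$$\mu(W)\le C|\pi(W\cap B_2)|\le C\theta_l^{-n},$$
because the determinant of $N$ on $(F_1+\dots+F_l)/\re v$ is $\theta_l$.

Now let $l=1$, and consider a plane parallel to $v$ and $u$. It meets $W$ in a strip parallel to $u$, whose width along $v$ is at most $2\rho_1^{-n}$. For large $n$ this is less than all the gaps between the tubes of any one of our combs. So, in this plane, the strip meets at most one tube of each comb. That tube accounts for the fraction $1/T$ of the comb's shadow in this plane. Since the shadows are disjoint, the lines of this plane that contribute to $\mu(W)$ have linear measure at most $C/T$. The planes that meet $W\cap B_2$ form a set of measure at most $C\theta_1^{-n}$ in $X/{\rm span}\{v,u\}$. By Fubini's theorem, $\mu(W)\le CT^{-1}\theta_1^{-n}$. \eop

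\noindent{\tt Proof of Lemma~\ref{half}.} Let $\varphi(t)=|K_t|$. The sets $\Lambda\subset[0,\infty)\times\re^{d-1}$ for which $K+\Lambda$ is a tiling of the half-space are uniformly separated. By Lemma~\ref{limits} they form a compact space, on which $\re^{d-1}$ acts by translations. Let $\mathbb P$ be an invariant probability measure on this space. The expectation of $\delta_\Lambda$ has the form $\nu\times dy$, where $\nu$ is a measure on $[0,\infty)$ of at most linear growth. Denote its Laplace transform by $\tilde\nu$. By invariance and Fubini's theorem, almost surely almost every point $(t,0)$, $t>0$, is covered by exactly one tile.

For $z>0$ and a bounded Borel function $\psi$ on $\re^{d-1}$ with compact support, put
$$X_z(\psi)=\sum_{(t,y)\in\Lambda}e^{-zt}\psi(-y),\qquad Y_z(\psi)=X_z(\psi)-\tilde\nu(z)\int\psi.$$
Thus $Y_z(\psi)$ is $X_z(\psi)$ minus its expectation. It is an analytic function of $z$ with values in $L_2(\mathbb P)$.

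The translations act on $L_2(\mathbb P)$ by a unitary group $U_y$. Let $P$ be its spectral resolution, so that $T_f:=\int f(y)U_y\,dy=\int\widehat f\,dP$. For functions $f,\psi$ of the above class,
\begin{equation}\label{comm}
T_fY_z(\psi)=Y_z(f*\psi)=T_\psi Y_z(f).
\end{equation}
Put $f_z(y)=\int e^{-zt}\chi_K(t,y)\,dt$. The tiling property gives $X_z(f_z)=1/z$ almost surely. Hence $Y_z(f_z)=0$ and $\tilde\varphi(z)\tilde\nu(z)=1/z$. By (\ref{comm}), $T_{f_z}Y_z(\psi)=0$ for all $\psi$.

Let $S$ be the closed set of those $\xi$ for which $\widehat f_z(\xi)=0$ for all $z>0$. A point outside $S$ has a neighbourhood $V$ on which $\widehat f_z$ is bounded away from zero for all $z$ in some interval. Then $P(V)Y_z(\psi)=0$ for these $z$, and by analyticity for all $z>0$. Therefore $Y_z(\psi)=P(S)Y_z(\psi)$.

For $\xi\in S$, the function $t\mapsto\widehat{\chi_{K_t}}(\xi)$ has zero Laplace transform, so it vanishes almost everywhere. Thus, for every interval $I$, the Fourier transform of $h_I(y)=\int_I\chi_K(t,y)\,dt$ vanishes on $S$. By (\ref{comm}),
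$$T_\psi Y_z(h_I)=T_{h_I}Y_z(\psi)=0\qquad\mbox{for all }\psi.$$
Taking an approximate identity for $\psi$, we get $Y_z(h_I)=0$.

Fix $\Lambda$ for which this equality holds for all rational $z$ and all intervals $I$ with rational ends, and for which almost every point $(t,0)$, $t>0$, is covered once. For almost every $s$ and all rational $z>0$ we then have $\sum_{(t,y)\in\Lambda}e^{-zt}\chi_K(s,-y)=\varphi(s)\tilde\nu(z)$. By the uniqueness of the Laplace transform,
$$\varphi(s)\,\nu=\sum_{(t,y)\in\Lambda}\chi_K(s,-y)\,\delta_{t}.$$
The right-hand side is a locally finite integer-valued measure. An atom of mass at least two at $t$ would mean that the point $(s+t,0)$ is covered twice. Since $\Lambda$ is countable, this happens only for a null set of $s$. So, for almost every $s$, the measure $\varphi(s)\nu$ is the counting measure of a locally finite set.

Since $\nu\ne0$, it follows that $\nu=c^{-1}\delta_\Sigma$ and $\varphi=c\chi_A$ for some $c>0$ and some sets $\Sigma,A$. The identity $\tilde\varphi\tilde\nu=1/z$ becomes $\chi_A*\delta_\Sigma=\chi_{[0,\infty)}$. In particular, $\min\Sigma=0$ and $A$ contains an interval starting at zero. Convolving with the inverse of $\delta_\Sigma$, we see that $\chi_A$ is a step function with locally finitely many jumps. As $A$ is bounded, it is a finite union of segments up to a null set. \eop

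\noindent{\tt Proof of Lemma~\ref{upper}.} Put $V_i(r)=\min\{1,|\partial G^i+B_r|\}$. We prove by induction on $d$ that $V_d(r)\le Cr\log^\gamma(2+1/r)$ for all $r>0$, with $\gamma=0$ for strict towers. For $d=1$ this is clear.

Let $d\ge2$, $\lambda=\lambda_d$ and $A=A_d$. In the general case put $p=d-1$. In the strict case let $p$ be the number of indices with $\lambda_l<\lambda$. If $p=0$, then $G$ is the product of $G^{d-1}$ and a translate of $A$, and the estimate is immediate. So let $p\ge1$. Put $\pi_j=(1+j)^d$ in the general case and $\pi_j=1$ in the strict case. Then $\|M_p^j\|\le C\pi_j\lambda_p^j$.

An interior point of a cell of $G^p$ belongs to no other cell of the same level. So all points of $G$ that lie over the interior of one cell of level $j$ have the same first $j$ digits with $l\le p$. For such points, $g_d$ differs by at most $C\lambda^{-j}$ from an affine function of $x_1,\dots,x_p$ whose gradient has norm at most $C\pi_j$. In the strict case this function is a constant. In the general case its gradient is $w_jM_{d-1}^j$, as in (\ref{self}). This equals $-\lambda^{-j}$ times a part of the last row of $M^j$, and $\|M^j\|\le C\pi_j\lambda^j$ because the tower is monotone.

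Let $r$ be small and $k=\lceil\log(1/r)/\log\lambda\rceil$. We estimate the length of the fibre of $\partial G+B_r$ over a point $x\in\re^{d-1}$. The points within distance $r$ of $\partial G^{d-1}$ contribute at most $CV_{d-1}(r)$ to the measure. For every other point with a nonempty fibre, the ball $x+B_r$ lies in the interior of $G^{d-1}$. Let $j\le k$ be the largest level such that the projection of this ball to $\re^p$ lies in the interior of a cell of $G^p$.

Over this ball, every fibre of $G$ is a nonempty union of sets $A+g$, and all the numbers $g$ are within $C\pi_j\lambda^{-j}$ of one number $g_0$. So the part of $\partial G$ over the ball has its last coordinate within $C\pi_j\lambda^{-j}$ of the finite set $\partial A+g_0$. Hence the fibre of $\partial G+B_r$ over $x$ has length at most $C\pi_j\lambda^{-j}$.

If $j<k$, then the projection of $x$ is within distance $r$ of the boundary of a cell of level $j+1$. The total measure of the $r$-neighbourhoods of these boundaries is at most $|\partial G^p+M_p^{j+1}B_r|$. Therefore
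$$V_d(r)\le CV_{d-1}(r)+C\pi_k\lambda^{-k}+C\sum_{j<k}\pi_j\lambda^{-j}\,V_p\bigl(C\pi_j\lambda_p^jr\bigr).$$
In the general case $\lambda_p\le\lambda$, so each of the $O(\log(1/r))$ terms is at most $Cr$ times a fixed power of $\log(1/r)$. In the strict case the last sum is at most $Cr\sum_j(\lambda_p/\lambda)^j\le Cr$. \eop

\end{document}
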